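\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=22mm]{geometry}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\e}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\by}{\boldsymbol y}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{\bf Infinitely many nonnegative solutions for sublinear elliptic
equations with large nonsymmetric coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation
\[
-\Delta v-K(x)v+|v|^{q-2}v=0\quad\text{in }\RN,\qquad q\in(1,2),\ N\ge2,
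\]
where $K\in L^p_{loc}(\RN)$, $p>N/2$, tends to $1$ at infinity and is less than $1$
on arbitrarily large balls. Zhang and Zhang found infinitely many nonnegative solutions
when $K-1$ is uniformly small. We remove the smallness assumption whenever $(1-K)^+$ is the
sum of an integrable function and a function that is $o(1/|x|)$. No symmetry, continuity
or asymptotic expansion of $K$ is required. The proof links rings of $2^l$ bumps with
hierarchical clusters of bumps, and produces solutions whose energies lie just above
multiples of the ground state energy. For an arbitrary rate of decay, we show that
only $(1-K)^+$ has to be small, and only in $L^1_{loc}$. The case in which $(1-K)^+$ is
both large and slowly decaying remains open.
\end{abstract}

\section{Introduction and main results}

This paper is concerned with nonnegative solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta v-K(x)v+|v|^{q-2}v=0&\text{in }\RN,\\
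v(x)\to0&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $q\in(1,2)$, $N\ge2$, and $K$ has no symmetry. The absorption term dominates where
$v$ is small, so solutions have compact support. After a change of the unknown, they are
the profiles of the separable blow-up solutions of the porous medium equation
$u_t=\Delta u^m+K(x)u^m$, $m=1/(q-1)$. For $K\equiv1$, Cort\'azar, del Pino and Elgueta
\cite{CPE1,CPE2} showed that blow-up from compactly supported data is described by
finitely many nonoverlapping copies of one radial profile. That profile corresponds to the
ground state of
\begin{equation}\label{Pinf}
-\Delta v-v+v^{q-1}=0,\quad v\ge0\quad\text{in }\RN,\qquad v(x)\to0\quad\text{as }|x|\to\infty .
\end{equation}
We use the following known facts. They come from \cite{CEF,CPE2,Gui,ST,SZ} and are
collected in \cite[Lemma 1.1]{ZZ}.

\begin{lemma}\label{Lw}
Problem \eqref{Pinf} has a radial solution $w\in C^2(\RN)$ with these properties.
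\begin{enumerate}
\item For some $R^*>0$, $\supp w=\overline{B(0,R^*)}$. In this ball $w$ is strictly
decreasing in $|x|$, and $w(x)\le C(R^*-|x|)^{2/(2-q)}$.
\item Every solution $v$ of \eqref{Pinf} for which $\{v>0\}$ is nonempty and connected is
a translate of $w$.
\item If $\phi\in H^1(B(0,R^*))$, $\int_{B(0,R^*)}w^{q-2}\phi^2<\infty$ and
$-\Delta\phi-\phi+(q-1)w^{q-2}\phi=0$ in $B(0,R^*)$, then $\phi=\lambda\cdot\nabla w$ for
some $\lambda\in\RN$.
\end{enumerate}
\end{lemma}

Much more is known about the superlinear counterpart of \eqref{P},
\[
-\Delta u+a(x)u=u^{s},\quad u>0,\quad u\in H^1(\RN),
\]
with $s>1$ subcritical and $a$ tending to $a_\infty>0$ from above. Bahri and Lions
\cite{BL} obtained one solution when the convergence is exponentially fast. Wei and Yan
\cite{WY} found infinitely many, with bumps along large circles, for radial $a$ with
$a-a_\infty\sim c|x|^{-\mu}$, $\mu>1$. Cerami, Passaseo and Solimini \cite{CPS}, and then
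Ao and Wei \cite{AW}, replaced symmetry by smallness of $a-a_\infty$. Smallness has since
been removed under other structural assumptions. In \cite{CMP} the potential sinks on large
regions. In \cite{MP} its oscillation on large spheres is exponentially small. In
\cite{DWY} for $N=2$, and recently in \cite{HLWW} for $N\ge3$, it has an expansion
$a_\infty+c|x|^{-\mu}+O(|x|^{-\mu-\sigma})$, where in particular $\mu>2$.

For \eqref{P} with nonsymmetric $K$, the only multiplicity theorem known to us is due to
Zhang and Zhang \cite[Theorem 1.2]{ZZ}. Their assumptions are
\begin{enumerate}
\item[(K1)] $K\in L^p_{loc}(\RN)$ for some $p\in(N/2,\infty)$;
\item[(K2)] $K\le a_1$ for some constant $a_1$;
\item[(K3)] $K(x)\to1$ as $|x|\to\infty$;
\item[(K4)] $K<1$ outside a bounded set.
\end{enumerate}
They obtain infinitely many nonnegative solutions provided that
$\|K-1\|_{p,loc}\le\alpha_0(a_1)$, where $\|h\|_{s,loc}=\sup_y\|h\|_{L^s(B(y,1))}$ and
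$\alpha_0$ is small. Our aim is to remove this smallness condition. We drop (K2) and
weaken (K4) to
\begin{enumerate}
\item[(K4$'$)] for every $R>0$ there is a ball of radius $R$ on which $K<1$ a.e.
\end{enumerate}
To measure the decay of $(1-K)^+$, put
\[
\omega(r)=\sup\Big\{\int_E(1-K)^+\ :\ E\subset\RN\setminus B(0,r),\ |E|\le r\Big\},
\]
and consider the condition
\begin{enumerate}
\item[(K5)] $\liminf_{r\to\infty}\omega(r)=0$.
\end{enumerate}
It holds if $(1-K)^+\le f_1+f_2$ with $f_1=o(1/|x|)$ and $f_2\in L^1(\RN)$.

\begin{theorem}\label{T1}
Assume {\rm(K1), (K3), (K4$'$)} and {\rm(K5)}. Then \eqref{P} has infinitely many
nonnegative solutions with compact support.
\end{theorem}

For example, $K$ may be any $L^p$ function in a ball, unbounded and sign-changing, and
equal $1-h(x)|x|^{-\mu}$ outside it, with $\mu>1$ and $h$ positive, bounded and measurable.
The solutions are told apart by their energies. Let
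\[
I(u)=\frac12\int_{\RN}\big(|\nabla u|^2-Ku^2\big)+\frac1q\int_{\RN}|u|^q ,
\]
let $I^\infty$ be the same functional with $K\equiv1$, and let $m_0=I^\infty(w)$. From now
on a \emph{solution} is a nonnegative critical point of $I$ in $H^1(\RN)\cap L^q(\RN)$.

\begin{theorem}\label{T2}
Assume {\rm(K1), (K3)} and {\rm(K4$'$)}. There are $c_0,C_0>0$, depending only on $N$ and
$q$, for which the following holds.
\begin{enumerate}
\item If $r\ge1$ and $\omega(r)\le c_0$, there are a solution $u\ne0$ and an integer
$j\ge0$ such that
\[
0<I(u)-jm_0\le C_0\,\omega(r).
\]
\item If {\rm(K5)} holds, then either there are solutions of arbitrarily large energy, or
some solution $u\ne0$ with $I(u)\in m_0\mathbb N$ is a uniform limit of solutions of
strictly larger energy.
\end{enumerate}
\end{theorem}

When no rate of decay is assumed, a one-sided smallness condition is enough.

\begin{theorem}\label{T3}
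For all $A_0,\e>0$ there is $\alpha_0=\alpha_0(N,q,p,A_0,\e)>0$ with the following property.
Assume {\rm(K1), (K3), (K4$'$)}, $\|K\|_{p,loc}\le A_0$ and
$\|(1-K)^+\|_{1,loc}\le\alpha_0$. Then for every $k\ge1$ there are a compactly supported
solution $u_k$ and points $x_1,\dots,x_k$ such that
\[
I(u_k)>km_0,\qquad |x_i-x_j|\ge2R^*-\e\ \ (i\ne j),\qquad
\Big\|u_k-\sum_{i=1}^kw(\cdot-x_i)\Big\|_\infty\le\e .
\]
\end{theorem}

Theorem \ref{T3} contains the theorem of \cite{ZZ} quoted above, and it allows $(K-1)^+$ to
be large.

\begin{remark}\rm
One would like the conclusion of Theorem \ref{T1} under (K1), (K3) and (K4$'$) alone. We
have neither proved nor disproved this. What remains is the case in which $(1-K)^+$ is not
small and (K5) fails. Also, unlike Theorem \ref{T3}, Theorem \ref{T1} does not describe the
shape of the solutions.
\end{remark}

The method of \cite{CPS,ZZ} maximizes a reduced energy over the positions of the bumps. The
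bumps then gather where $K$ is smallest, and this is why smallness is needed. Theorem
\ref{T1} uses a different min-max class. Put $k$ bumps on a circle around a fixed subspace
of codimension two, and let the circle shrink from infinity. When its length is about
$2kR^*$, two bumps must overlap and the energy drops below $km_0$. The family of these
\emph{rings} therefore stays at distance of order $k$ from the origin, and by (K5) its
energy exceeds $km_0$ only slightly. If $k$ is a power of two, a count modulo $2$ shows that
the rings cannot be deformed away from certain \emph{clusters} of $k$ bumps. By (K4$'$) the
clusters can be placed where their energy is strictly larger than $km_0$. This gives a
Palais--Smale level just above $km_0$. Bumps that escape to infinity carry multiples of
$m_0$, so the small positive remainder belongs to a genuine solution.

Several ingredients come from earlier work. Playing the interaction of many bumps against
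the topology of the level $km_0$ goes back to Bahri and Coron \cite{BC} and to \cite{BL}, and
rings of bumps to \cite{WY}. The clusters are the iterated antipodal configurations that
appear in the mod $2$ topology of configuration spaces and in Borsuk--Ulam type theorems
\cite{Gr,KHA,Va}. The deformation is built from Moreau's proximal map \cite{Mo}. The proof of
Theorem \ref{T3} follows the maximization scheme of \cite{CPS,AW,ZZ}, including the
comparison with pointwise maxima used in \cite{CPS,ZZ}. It replaces their constrained
problems by an unconstrained convex one.

Section 2 contains the basic energy inequalities. Section 3 treats compactness and
constructs the deformation. Rings and clusters are introduced in Section 4, and Theorems
\ref{T1} and \ref{T2} are proved in Section 5. Section 6 proves Theorem \ref{T3} and depends
only on Section 2.

\begin{notation}\rm
We write $X=H^1(\RN)\cap L^q(\RN)$, $X^+=\{u\in X:u\ge0\}$, and $\|\cdot\|_s$ for the norm of
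$L^s(\RN)$. Integrals without a domain are over $\RN$. We put $u\vee v=\max\{u,v\}$,
$u\wedge v=\min\{u,v\}$, $u^\pm=(\pm u)\vee0$, $w_y=w(\cdot-y)$ and $b=\|w\|_q^q$. Thus
$m_0=(\frac1q-\frac12)b$. Evaluating \eqref{Pinf} at $0$ gives $\|w\|_\infty=w(0)\ge1$. The
letters $c,C$ denote positive constants that may change from line to line.
\end{notation}

\section{Preliminary results}

In this section we fix some constants and prove three energy inequalities. Conditions (K1),
(K3) and (K4$'$) are assumed in the rest of the paper.

Fix $p_1\in(N/2,p)$. The Sobolev inequality on unit balls gives
\begin{equation}\label{form0}
\int|h|\phi^2\le C\|h\|_{p_1,loc}\|\phi\|_{H^1}^2 .
\end{equation}
Since $\|(|K|-t)^+\|_{p_1,loc}^{p_1}\le t^{p_1-p}\|K\|_{p,loc}^p$ for $t>0$, there is
$\Lambda\ge2$, depending only on $N$, $p$ and an upper bound for $\|K\|_{p,loc}$, such that
\begin{equation}\label{form}
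\int|K|\phi^2\le\tfrac12\|\nabla\phi\|_2^2+(\Lambda-1)\|\phi\|_2^2 .
\end{equation}
Fix $\delta_0\in(0,1)$ with $(q-1)\delta_0^{q-2}\ge\Lambda+2$. Then
$s^{q-1}\ge(\Lambda+2)s\ge4s$ on $[0,\delta_0]$, and hence
\begin{equation}\label{small}
I(\phi)\ge0,\qquad I'(\phi)\phi\ge\|\phi\|_2^2\qquad\text{if }\phi\in X,\ |\phi|\le\delta_0 .
\end{equation}

We recall three standard estimates. If $v\ge0$ and $-\Delta v\le|K|v+f$ weakly, then by
\cite[Theorem 4.1]{HL}
\begin{equation}\label{sup}
\|v\|_{L^\infty(B(y,1/2))}\le C\big(\|v\|_{L^2(B(y,1))}+\|f\|_{L^{p_1}(B(y,1))}\big).
\end{equation}
Interior $W^{2,p}$ estimates give $\beta\in(0,1)$ such that
\begin{equation}\label{hol}
\|v\|_{C^\beta(\RN)}\le C\big(\|v\|_\infty+\|\Delta v\|_{p,loc}\big).
\end{equation}
Finally, for suitable $\vartheta,\vartheta'\in(0,1)$,
\begin{equation}\label{GN}
\|v\|_2\le C\|\nabla v\|_2^{\vartheta}\|v\|_q^{1-\vartheta},\qquad
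\|v\|_\infty\le C\|v\|_2^{\vartheta'}\|v\|_{C^\beta}^{1-\vartheta'} .
\end{equation}
In particular, every solution is H\"older continuous and tends to $0$ at infinity. We will
often use the identity $I(u\vee v)+I(u\wedge v)=I(u)+I(v)$.

\begin{lemma}\label{Lmin}
\begin{enumerate}
\item Every critical point of $I^\infty$ in $X^+$ is a finite sum of translates of $w$ with
disjoint positivity sets.
\item For $u\in X$ one has $\|u\|_2^2-\|\nabla u\|_2^2\le b^{1-2/q}\|u\|_q^2$. If $u\in X^+$
and $\|u\|_q^q=b$, then $I^\infty(u)\ge m_0$, with equality only for translates of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such a function $u$ is $C^2$, and $\nabla u=0$ on $\{u=0\}$. Its restriction to a
component of $\{u>0\}$, extended by zero, is therefore $C^{1,1}_{loc}$ and solves
\eqref{Pinf}. Apply Lemma \ref{Lw}(ii). There are finitely many components because
$u\in L^2$.

(ii) Let $S$ be the supremum of $\|u\|_2^2-\|\nabla u\|_2^2$ over $\|u\|_q^q\le b$. Taking
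$u=w$ gives $S\ge b$. Maximizing sequences are bounded by \eqref{GN}, and by symmetrization
we may take them radial and nonincreasing. Then $u\le C|x|^{-N/q}$, so they are precompact in
$L^2$ and $S$ is attained. A nonnegative maximizer has $\|u\|_q^q=b$ and solves
$-\Delta u-u+\mu u^{q-1}=0$ with $\mu=S/b\ge1$. By (i), $\mu^{-1/(2-q)}u$ is a sum of $j\ge1$
translates of $w$, so $b=j\mu^{q/(2-q)}b$. Hence $j=\mu=1$ and $S=b$. Both assertions follow.
\end{proof}

Let $\nu=2/(2-q)$, define $\kappa>0$ by $\nu(\nu-1)\kappa^{2-q}=\frac12$, and put
$\psi^R(x)=\kappa\big((R-|x|)^+\big)^\nu$. This function is radially nonincreasing, so
$\Delta\psi^R\le\frac12(\psi^R)^{q-1}$ weakly in $\RN$.

\begin{lemma}\label{Ltrunc}
Let $\Psi$ be a finite sum of translates of $\psi^R$ with disjoint positivity sets. Let
$u\in X^+$ and $\phi=(u-\Psi)^+$. Suppose that $u\le\delta_0$ on $\{u>\Psi\}$ and $K\le2$ on
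$\{u>\Psi>0\}$. Then
\[
I(u)\ge I(u\wedge\Psi)+\|\phi\|_2^2,\qquad I'(u)\phi\ge\|\phi\|_2^2 .
\]
\end{lemma}

\begin{proof}
On $\{\phi>0\}$ we have $\Psi<u\le\delta_0$, so $K\Psi\le2\Psi\le\frac12\Psi^{q-1}$. Thus
$I'(\Psi)\phi\ge0$. On $(0,\delta_0]$ the second derivative of $s^q/q$ is at least
$\Lambda+2$. With \eqref{form} this gives
\[
I(\Psi+\phi)-I(\Psi)\ge\|\phi\|_2^2,\qquad I'(u)\phi=I'(\Psi+\phi)\phi\ge\|\phi\|_2^2 .
\]
Since $\Psi+\phi=u\vee\Psi$, the first inequality is the first assertion.
\end{proof}

\emph{Every solution $u$ has compact support.} Indeed, choose $L$ with $u\le\delta_0$ and
$K\le2$ outside $B(0,L)$, and then $R$ with $\psi^R\ge\|u\|_\infty$ on $B(0,L)$. Lemma
\ref{Ltrunc} gives $u\le\psi^R$.

Fix $R_1>2R^*$ such that $\psi:=\psi^{R_1}\ge2\|w\|_\infty$ on $B(0,2R^*)$, and write
$\psi_y=\psi(\cdot-y)$. Fix also $D\in(\sqrt3R^*,2R^*)$ with $\frac32w(D/2)\le1$. Three balls
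$B(x_i,R^*)$ whose centers are at mutual distance at least $D$ have no common point $x$,
because $\sum_{i<j}|x_i-x_j|^2\le3\sum_i|x_i-x|^2$. Put
\[
\Theta(d)=\Big(\frac1q-\frac12\Big)2^{-q}\int(w\wedge w_{de_1})^q ,
\]
which is positive for $0\le d<2R^*$.

\begin{lemma}\label{Lup}
There is $c_1=c_1(N,q)>0$ such that, if $|x_i-x_j|\ge D$ for $i\ne j$ and
$t_i\in[\frac12,\frac32]$, then
\[
I^\infty\Big(\max_{1\le i\le k}t_iw_{x_i}\Big)\le km_0-c_1\sum_i(t_i-1)^2-\sum_{i<j}\Theta(|x_i-x_j|).
\]
\end{lemma}

\begin{proof}
Let $v_i=t_iw_{x_i}$. At most two of these functions are nonzero at any point, so
\[
I^\infty(\max_iv_i)=\sum_iI^\infty(v_i)-\sum_{i<j}I^\infty(v_i\wedge v_j).
\]
We have $I^\infty(tw)=(t^q/q-t^2/2)b\le m_0-c_1(t-1)^2$ on $[\frac12,\frac32]$. Also
$v_i\wedge v_j\le\frac32w(D/2)\le1$. Hence
$I^\infty(v_i\wedge v_j)\ge(\frac1q-\frac12)\int(v_i\wedge v_j)^q\ge\Theta(|x_i-x_j|)$.
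\end{proof}

\section{Compactness and deformation}

Here we identify the levels at which the energy cannot be pushed down. We also construct a
deformation that preserves nonnegativity and H\"older bounds, which will let us work with
uniform neighborhoods of sums of bumps. Let $Y=X^+\cap C^\beta(\RN)$ and
$\|u\|_Y=\|u\|_X+\|u\|_{C^\beta}$, and put
\[
\Sigma=\{I(u)+jm_0\ :\ u\text{ is a solution, possibly }0,\ \ j=0,1,2,\dots\}.
\]

\begin{lemma}\label{Lcomp}
Let $u_n\in X^+$ satisfy $-\Delta u_n-Ku_n+u_n^{q-1}=f_n$.
\begin{enumerate}
\item If $I(u_n)\le A$ and $\|f_n\|_2\le A$, then $\|u_n\|_X\le C(A)$.
\item Suppose that $(u_n)$ is bounded in $Y$ and $\|f_n\|_2\to0$. Along a subsequence, there
are $L>0$, $l\ge0$ and points $y_n^0=0,y_n^1,\dots,y_n^l$, whose mutual distances tend to
infinity, such that
\[
u_n<\delta_0\quad\text{and}\quad K\le2\qquad\text{outside }\bigcup_iB(y_n^i,L).
\]
Moreover $u_n(\cdot+y_n^i)\to U^i$ locally uniformly, where $U^0$ is a solution and
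$U^1,\dots,U^l$ are nonzero critical points of $I^\infty$. Finally,
$\|u_n\|_q^q\to\sum_i\|U^i\|_q^q$ and $\lim I(u_n)\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Testing the equation with $u_n$ gives
\begin{equation}\label{neh}
I(u_n)=\Big(\frac1q-\frac12\Big)\|u_n\|_q^q+\frac12\int f_nu_n .
\end{equation}

(i) By \eqref{form}, $\|\nabla u_n\|_2\le C(1+\|u_n\|_2)$. Then \eqref{GN} gives
$\|u_n\|_2\le C(1+\|u_n\|_q)$, and \eqref{neh} gives $\|u_n\|_q^q\le C(1+\|u_n\|_q)$. Since
$q>1$, the bound follows.

(ii) By the H\"older bound, $u_n\ge\delta_0/2$ on a ball of fixed radius around each point of
$\{u_n\ge\delta_0\}$. By the $L^q$ bound, this set is covered by a bounded number of unit
balls centered in it. Pass to a subsequence and group the centers that stay at bounded
distance from each other or from $0$. This gives $L$ and the $y_n^i$, with
$u_n(y_n^i)\ge\delta_0$ for $i\ge1$. The Arzel\`a--Ascoli theorem and (K3) give the limits
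$U^i\in X^+$ and their equations.

Let $R>L$. Take a cut-off function $\chi$ equal to $0$ on $\bigcup_iB(y_n^i,R)$ and to $1$
outside $\bigcup_iB(y_n^i,2R)$, with $|\nabla\chi|\le1/R$. On its support
$Ku_n^2\le\frac12u_n^q$. Testing with $\chi^2u_n$ yields
\[
\frac12\int\chi^2u_n^q\le\int|\nabla\chi|^2u_n^2+\|f_n\|_2\|u_n\|_2\le CR^{-2}+o(1).
\]
Hence $\|u_n\|_q^q\to\sum_i\|U^i\|_q^q$. By \eqref{neh},
$I(u_n)\to I(U^0)+\sum_{i\ge1}I^\infty(U^i)$, which lies in $\Sigma$ by Lemma \ref{Lmin}(i).
\end{proof}

\begin{proposition}\label{Pdef}
There is a map $\eta:[0,\infty)\times Y\to Y$ with $\eta(0,u)=u$ and the following
properties.
\begin{enumerate}
\item $I(\eta(s,u))\le I(u)$.
\item If $s_n\to s$, $u_n\to u$ in $L^2$ and $(u_n)$ is bounded in $Y$, then
$\eta(s_n,u_n)\to\eta(s,u)$ uniformly.
\item For every $A$ there is $A'$ such that $\|u\|_Y\le A$ and $I(\eta(s,u))\ge0$ imply
$\|\eta(s,u)\|_Y\le A'$.
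\item Let $0<\lambda\le\lambda'$ and $[\lambda,\lambda']\cap\Sigma=\emptyset$. For every $A$
there is $n$ such that $\|u\|_Y\le A$ and $I(u)\le\lambda'$ imply $I(\eta(n,u))<\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $u\in Y$, the functional $v\mapsto I(v)+\frac\Lambda2\|v-u\|_2^2$ is strictly convex and
coercive on $X$, by \eqref{form}. Let $Tu$ be its minimizer. Replacing $v$ by $|v|$ does not
increase the functional, so $Tu\ge0$. With $v=Tu$ we have
\begin{equation}\label{prox}
-\Delta v-Kv+v^{q-1}=\Lambda(u-v),\qquad I(v)+\tfrac\Lambda2\|v-u\|_2^2\le I(u).
\end{equation}
Testing this equation, and the difference of two such equations, gives
\[
\|Tu-Tu'\|_{H^1}\le C\|u-u'\|_2,\qquad\|Tu\|_{H^1}^2+\|Tu\|_q^q\le C\|u\|_2^2 .
\]
For every $\epsilon>0$ we have $\|u\|_{p_1,loc}\le\epsilon\|u\|_\infty+C_\epsilon\|u\|_2$. So
\eqref{sup} and \eqref{hol} give
\begin{equation}\label{Tsup}
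\|Tu\|_\infty\le\tfrac12\|u\|_\infty+C\|u\|_2,\qquad
\|Tu\|_{C^\beta}\le C(1+\|u\|_\infty+\|u\|_2).
\end{equation}
Thus $T$ maps bounded subsets of $Y$ to bounded subsets of $Y$. Define
\[
\eta(n+\theta,u)=(1-\theta)T^nu+\theta T^{n+1}u,\qquad n=0,1,2,\dots,\quad\theta\in[0,1].
\]
Convexity of $I+\frac\Lambda2\|\cdot-T^nu\|_2^2$ gives
$I(\eta(n+\theta,u))\le I(T^nu)\le I(u)$, which is (i). Property (ii) follows from the $L^2$
continuity of $T$ and \eqref{GN}.

Suppose that $\|u\|_Y\le A$ and $I(\eta(n+\theta,u))\ge0$. For $1\le j\le n$ we have
$0\le I(T^ju)\le I(u)\le C$, so $\|T^ju-T^{j-1}u\|_2\le C$ by \eqref{prox}. Lemma
\ref{Lcomp}(i) bounds $\|T^ju\|_X$ for $j\le n$, and hence also for $j=n+1$, independently of
$n$. Iterating \eqref{Tsup} then bounds $\|T^ju\|_Y$ for $j\le n+1$. This proves (iii).

If (iv) fails, for each $n$ there is $u_n$ with $\|u_n\|_Y\le A$, $I(u_n)\le\lambda'$ and
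$I(T^nu_n)\ge\lambda$. By \eqref{prox}, some $j_n\in\{1,\dots,n\}$ satisfies
\[
\tfrac\Lambda2\|T^{j_n}u_n-T^{j_n-1}u_n\|_2^2\le(\lambda'-\lambda)/n .
\]
By (iii), Lemma \ref{Lcomp}(ii) applies to $T^{j_n}u_n$. It gives a point of $\Sigma$ in
$[\lambda,\lambda']$, a contradiction.
\end{proof}

\section{Rings and clusters}

We now define the two families that will be linked. The energy is bounded from above on the
first and from below on the second. Points of $\RN$ are written
$(x^1,x^2,x')\in\R\times\R\times\R^{N-2}$, and the last component is absent if $N=2$.

\subsection{Rings}

For $s>0$ and $a\in\R^{N-2}$, let
$\Gamma_{s,a}=\{(s\cos\varphi,s\sin\varphi,a):\varphi\in\R\}$. For $k\ge2$, let
$\mathcal R_k$ be the set of \emph{unordered} collections $z=\{(x_i,t_i)\}_{i=1}^k$ such that
all $x_i$ lie on one circle $\Gamma_{s,a}$ and
\[
|x_i-x_j|\ge D\quad(i\ne j),\qquad\tfrac12\le t_i\le\tfrac32 .
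\]
Let $\mathcal R_k^\circ$ be the subset on which all these inequalities are strict. It is a
smooth manifold of dimension $2k+N-1$, with local coordinates $s$, $a$, the angles
$\varphi_i$ and the $t_i$. Put
\[
|z|=(s^2+|a|^2)^{1/2},\qquad U_z=\max_it_iw_{x_i}.
\]
The sets $\{z\in\mathcal R_k:|z|\le\rho\}$ are compact. The map $z\mapsto U_z$ is continuous
in $L^2$ and bounded in $Y$. Finally, let
$\tau=\frac12\min\{c_1/4,\Theta(D),m_0\}$, which depends only on $N$ and $q$.

\begin{lemma}\label{Lring}
There is $C_0=C_0(N,q)$ such that for every $r\ge1$ there is $k=2^l\ge2$ with
\[
I(U_z)\le km_0+C_0\omega(r)\ \text{ on }\mathcal R_k,\qquad
I(U_z)\le km_0-2\tau+C_0\omega(r)\ \text{ on }\mathcal R_k\setminus\mathcal R_k^\circ .
\]
Moreover, $\limsup_{|z|\to\infty}I(U_z)\le km_0$.
\end{lemma}

\begin{proof}
Let $k\ge2$ be the least power of two with $kD\ge2\pi(r+R^*)$. Then $k\le Cr$. For
$z\in\mathcal R_k$, the circle has length $2\pi s\ge kD$. So $E=\supp U_z$ lies outside
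$B(0,r)$, and $|E|\le Cr$. Cutting $E$ into at most $C+1$ pieces of measure at most $r$, we get
\[
I(U_z)-I^\infty(U_z)\le\tfrac12\|U_z\|_\infty^2\int_E(1-K)^+\le C_0\omega(r).
\]
By (K3), the integral also tends to $0$ as $|z|\to\infty$. Now apply Lemma \ref{Lup}.
\end{proof}

\subsection{Clusters}

We define closed manifolds $\mathcal M_l$, and for each $\fm\in\mathcal M_l$ a finite set
$\Xi(\fm)\subset\RN$. Let $\mathcal M_0$ be a point, with $\Xi=\{0\}$. Let $\mathcal M_l$ be
the quotient of $S^{N-1}\times\mathcal M_{l-1}\times\mathcal M_{l-1}$ by the free involution
$(e,\fm_1,\fm_2)\mapsto(-e,\fm_2,\fm_1)$, and put
\[
\Xi([e,\fm_1,\fm_2])=\big(\Xi(\fm_1)+d_le\big)\cup\big(\Xi(\fm_2)-d_le\big),
\qquad d_l=2\cdot3^{l-1}R_1 .
\]
By induction,
\[
\dim\mathcal M_l=(N-1)(2^l-1),
\]
and $\Xi(\fm)$ consists of $2^l$ points of $\overline{B(0,(3^l-1)R_1)}$, at mutual distance at
least $4R_1$ and with barycenter $0$. Locally on $\mathcal M_l$, these points can be labeled
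as smooth functions of $\fm$. Let $\Pi$ be the orthogonal projection onto $e_2^\perp$.

\begin{lemma}\label{Lline}
There is exactly one $\fm_*\in\mathcal M_l$ such that $\Pi$ is constant on $\Xi(\fm_*)$, and
the constant is $0$. If a tangent vector $\dot\fm$ at $\fm_*$ induces velocities $\dot\xi$,
$\xi\in\Xi(\fm_*)$, for which all $\Pi\dot\xi$ are equal, then $\dot\fm=0$.
\end{lemma}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Suppose that $\Pi$ is constant on
$\Xi([e,\fm_1,\fm_2])$. The constant is $0$ because the barycenter is $0$. The first half of
the cluster has barycenter $d_le$, so $e=\pm e_2$. Then $\fm_1$ and $\fm_2$ both equal the
distinguished point of $\mathcal M_{l-1}$, and the two signs of $e$ give the same point of
$\mathcal M_l$. Conversely, this point has the required property.

The same argument applies to velocities. All $\Pi\dot\xi$ vanish, so $\Pi\dot e=0$. Since
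$\dot e\perp e_2$, we get $\dot e=0$, and then $\dot\fm_1=\dot\fm_2=0$ by induction.
\end{proof}

We place the clusters along the $e_1$-axis by means of cylindrical coordinates:
\[
F_\rho(\xi)=\Big((\rho+\xi^1)\cos\frac{\xi^2}\rho,\ (\rho+\xi^1)\sin\frac{\xi^2}\rho,\ \xi'\Big),
\qquad\by(\fm,\rho)=F_\rho(\Xi(\fm)).
\]
On bounded sets $F_\rho(\xi)=\rho e_1+\xi+O(1/\rho)$. So there is $\bar\rho_l>3^lR_1$ such
that, for $\rho\ge\bar\rho_l$ and $\fm\in\mathcal M_l$, the $2^l$ balls $B(y,R_1)$,
$y\in\by(\fm,\rho)$, are disjoint and contained in $B(\rho e_1,3^{l+1}R_1)$.

For a finite set $\by\subset\RN$, write $W_{\by}=\sum_{y\in\by}w_y$. For $u\in Y$, we record the
mass and the position of $u$ near $y$ by
\[
\Phi(u,y)=\Big(\int(u\wedge\psi_y)^q-b,\ \int(x-y)(u\wedge\psi_y)^q\Big)\in\R^{N+1}.
\]
This is continuous in $(u,y)$ for the uniform norm in $u$.

\begin{lemma}\label{Llow}
Given $k$ and $A'$, there is $\e_1\in(0,1)$ with the following property. Let $\by$ be a set of
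$k$ points such that the balls $B(y,R_1)$, $y\in\by$, are disjoint and $|K-1|\le\e_1$ on each
of them. Let $u\in Y$ satisfy
\[
\|u-W_{\by}\|_\infty\le\delta_0,\qquad\Phi(u,y)=0\quad\text{for all }y\in\by .
\]
\begin{enumerate}
\item Then $I(u)>km_0-\tau$.
\item If $\|u\|_Y\le A'$ and $I(u)\le km_0+\e_1$, then $\|u-W_{\by}\|_\infty<\delta_0$.
\item If the $k$ balls lie in a ball $B$ on which $K<1$ a.e., then $I(u)\ge km_0+\e_B$, where
$\e_B>0$ is independent of $u$ and $\by$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi=\sum_y\psi_y$, $v_y=u\wedge\psi_y$ and $\phi=(u-\Psi)^+$. On $\supp W_{\by}$ we have
$u\le\|w\|_\infty+1\le\Psi$, and elsewhere $u\le\delta_0$. So Lemma \ref{Ltrunc} gives
\begin{equation}\label{low}
I(u)-km_0\ge\sum_y\big(I^\infty(v_y)-m_0\big)+\|\phi\|_2^2+\frac12\sum_y\int(1-K)v_y^2 .
\end{equation}
Each $v_y(\cdot+y)$ belongs to
\[
\mathcal V=\Big\{v\in X\ :\ 0\le v\le\psi,\ \int v^q=b,\ \int xv^q=0\Big\},
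\]
so $I^\infty(v_y)\ge m_0$ by Lemma \ref{Lmin}(ii). The last term of \eqref{low} is at least
$-k\e_1\|\psi\|_2^2$. This gives (i) for small $\e_1$.

Let $v_n\in\mathcal V$ and $I^\infty(v_n)\to m_0$. The sequence is bounded in
$H_0^1(B(0,R_1))$. Any $L^2$ limit point lies in $\mathcal V$ and has energy at most $m_0$, so
it equals $w$ by Lemma \ref{Lmin}(ii). Hence $v_n\to w$ in $L^2$. Now suppose that
$I(u)\le km_0+\e_1$. By \eqref{low}, $\|\phi\|_2^2$ and all the numbers $I^\infty(v_y)-m_0$
are at most $(1+k\|\psi\|_2^2)\e_1$. Since $u-W_{\by}=\phi+\sum_y(v_y-w_y)$, the norm
$\|u-W_{\by}\|_2$ is uniformly small when $\e_1$ is small. Then \eqref{GN} gives (ii).

There is $c>0$ such that $|\{v\ge c\}|\ge c$ for all $v\in\mathcal V$. In case (iii),
\[
\int(1-K)v_y^2\ge c^2\inf\Big\{\int_E(1-K)\ :\ E\subset B,\ |E|\ge c\Big\}>0,
\]
and (iii) follows from \eqref{low}.
\end{proof}

\section{Existence of solutions}

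This section proves Theorems \ref{T1} and \ref{T2}. The main step is to show that rings and
clusters link. Note that $\omega(r)>0$ for every $r>0$, by (K4$'$).

\begin{proposition}\label{Plink}
Let $r\ge1$ satisfy $C_0\omega(r)\le\tau$, and let $k=2^l$ be given by Lemma \ref{Lring}. Then
$\Sigma$ meets the interval $(km_0,\,km_0+C_0\omega(r)]$.
\end{proposition}

\begin{proof}
Suppose that it does not.

\medskip\noindent{\bf Step 1.} \emph{We push the rings down.}
Let $A=\sup_{\mathcal R_k}\|U_z\|_Y$. Take $A'$ from Proposition \ref{Pdef}(iii), and then
$\e_1$ from Lemma \ref{Llow}. By (K4$'$), there are balls of radius $3^{l+1}R_1$ arbitrarily far
from the origin on which $K<1$ a.e. A rotation changes neither $\omega$, $\Sigma$ nor the
constants above. So we may assume that, for some $\rho_0\ge\bar\rho_l$,
\[
K<1\ \text{ a.e. on }B:=B(\rho_0e_1,3^{l+1}R_1),\qquad
|K-1|\le\e_1\ \text{ on }B(\rho e_1,3^{l+1}R_1)\text{ for all }\rho\ge\rho_0 .
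\]
Fix $0<\e<\min\{\e_1,\e_B,C_0\omega(r)\}$. By Lemma \ref{Lring}, there is $\rho_1>\rho_0+2$
such that $I(U_z)\le km_0+\e$ for $|z|\ge\rho_1-2$. By Proposition \ref{Pdef}(iv), there is $n$
such that $I(\eta(n,U_z))<km_0+\e$ for all $z\in\mathcal R_k$.

Take a continuous function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\rho_1-2]$ and to $0$
on $[\rho_1-1,\infty)$. Put
\[
\gamma(z)=\eta\big(n\chi(|z|),U_z\big).
\]
Then $\gamma$ is continuous for the uniform norm, $\gamma(z)=U_z$ for $|z|\ge\rho_1-1$, and
\begin{equation}\label{gam}
I(\gamma(z))\le km_0+\e\ \text{ on }\mathcal R_k,\qquad
I(\gamma(z))\le km_0-\tau\ \text{ on }\mathcal R_k\setminus\mathcal R_k^\circ .
\end{equation}

Consider the set
\[
\mathcal O=\big\{(z,\fm,\rho)\in\mathcal R_k^\circ\times\mathcal M_l\times(\rho_0,\infty)\ :\
|z|\le\rho_1,\ \|\gamma(z)-W_{\by(\fm,\rho)}\|_\infty<\delta_0\big\}.
\]
It is a smooth manifold with boundary $\partial\mathcal O=\mathcal O\cap\{|z|=\rho_1\}$, and
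\[
\dim\mathcal O=(2k+N-1)+(N-1)(k-1)+1=(N+1)k+1 .
\]
The maps from $\Xi(\fm)$ to $\R^{N+1}$ form a smooth vector bundle of rank $(N+1)k$ over
$\mathcal O$. It has the continuous section
\[
\mathcal S(z,\fm,\rho):\ \xi\longmapsto\Phi\big(\gamma(z),F_\rho(\xi)\big).
\]

\medskip\noindent{\bf Step 2.} \emph{The zero set of $\mathcal S$ is compact.}
The functions $\gamma(z)$, $|z|\le\rho_1$, form a compact set for the uniform norm, so they
tend to $0$ at infinity uniformly in $z$. On $\mathcal O$ we have
$\gamma(z)(y)>w(0)-\delta_0>0$ for $y\in\by(\fm,\rho)$. Hence $\rho$ is bounded on $\mathcal O$.

A sequence of zeros therefore has a limit point
$(z,\fm,\rho)\in\mathcal R_k\times\mathcal M_l\times[\rho_0,\infty)$ with $|z|\le\rho_1$. By
continuity, Lemma \ref{Llow} applies to $u=\gamma(z)$ and $\by=\by(\fm,\rho)$. Part (i) and
\eqref{gam} show that $z\in\mathcal R_k^\circ$. Part (i) also gives $I(u)>0$, so
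$\|u\|_Y\le A'$. Then part (ii) gives $\|u-W_{\by}\|_\infty<\delta_0$. Finally, part (iii) and
$\e<\e_B$ exclude $\rho=\rho_0$. Thus the limit point is a zero of $\mathcal S$ in $\mathcal O$.

\medskip\noindent{\bf Step 3.} \emph{The restriction of $\mathcal S$ to $\partial\mathcal O$ has
exactly one zero, and it is nondegenerate.}
Let $(z,\fm,\rho)\in\mathcal O$ with $|z|>\rho_1-1$, so that $\gamma(z)=U_z$. For each
$y\in\by(\fm,\rho)$ we have $U_z(y)>0$, so $|x_i-y|<R^*$ for some $i$. The points $y$ are at
mutual distance at least $2R_1>4R^*$, so this defines a locally constant bijection. Label the
points $y_i=F_\rho(\xi_i)$ accordingly. Then $t_iw_{x_i}$ is supported in $B(y_i,2R^*)$, where
it is at most $\psi_{y_i}$, and the other bumps vanish on $B(y_i,R_1)$. Hence
$U_z\wedge\psi_{y_i}=t_iw_{x_i}$, and
\[
\Phi(U_z,y_i)=b\,\big(t_i^q-1,\ t_i^q(x_i-y_i)\big).
\]
In particular $\mathcal S$ is smooth near $\partial\mathcal O$. In cylindrical coordinates, the
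equation $\mathcal S=0$ reads
\begin{equation}\label{bdry}
t_i=1,\qquad s=\rho+\xi_i^1,\qquad a=\xi_i',\qquad\varphi_i=\xi_i^2/\rho\pmod{2\pi},
\qquad i=1,\dots,k .
\end{equation}
So $\Pi$ is constant on $\Xi(\fm)$. By Lemma \ref{Lline}, $\fm=\fm_*$, $s=\rho$ and $a=0$. On
$\partial\mathcal O$ this forces $\rho=\rho_1$ and determines $z$. Conversely, this point
belongs to $\partial\mathcal O$ and is a zero.

Take a vector tangent to $\partial\mathcal O$ at this point and lying in the kernel of the
differential of $\mathcal S$. It satisfies the linearization of \eqref{bdry}. So $\dot t_i=0$
and all $\Pi\dot\xi_i$ are equal, which gives $\dot\fm=0$ by Lemma \ref{Lline}. Then $\dot a=0$
and $\dot s=\dot\rho$. Tangency means $s\dot s+a\cdot\dot a=0$, so $\dot s=\dot\rho=0$, and
finally $\dot\varphi_i=0$. The differential is thus injective. It is bijective because
$\dim\partial\mathcal O=(N+1)k$.

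\medskip\noindent{\bf Contradiction.}
By Step 2, the zero set has an open neighborhood $\mathcal U$ with compact closure in
$\mathcal O$, and $\mathcal S$ is bounded away from zero on
$\overline{\mathcal U}\setminus\mathcal U$. By Step 3, $\mathcal S$ is smooth and transverse to
the zero section near $\partial\mathcal O\cap\overline{\mathcal U}$. We apply the relative
approximation and transversality theorems \cite[Chapters 2 and 3]{Hi}. They give a smooth
section that is uniformly close to $\mathcal S$ on $\overline{\mathcal U}$, equal to
$\mathcal S$ near $\partial\mathcal O\cap\overline{\mathcal U}$, and transverse to the zero
section in $\mathcal U$. Its zeros in $\mathcal U$ form a compact one-dimensional manifold with
exactly one boundary point. No such manifold exists.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Put $c_0=\tau/C_0$. If $r\ge1$ and $\omega(r)\le c_0$, Proposition \ref{Plink} gives a solution
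$u$ and an integer $j$ with
\[
0<I(u)-jm_0\le C_0\omega(r)\le\tau<m_0 .
\]
Then $u\ne0$, and $j\ge0$ because $I(u)\ge0$ by \eqref{neh}. This proves Theorem \ref{T2}(i).

Under (K5) we obtain solutions $u_n$ and integers $j_n$ with $0<I(u_n)-j_nm_0\to0$. The
energies $I(u_n)$ thus take infinitely many values. All solutions have compact support, so
Theorem \ref{T1} follows.

To prove Theorem \ref{T2}(ii), we may assume that $I(u_n)$ is bounded and $j_n=j$ is constant.
By Lemma \ref{Lcomp}(i), \eqref{sup} and \eqref{hol}, the sequence is bounded in $Y$. Apply
Lemma \ref{Lcomp}(ii).

If $l=0$, then $u_n\to U^0$ in $L^q$, and hence uniformly. Moreover $I(U^0)=jm_0<I(u_n)$. By
\eqref{small}, $\|u_n\|_\infty>\delta_0$, so $U^0\ne0$. This is the second alternative.

If $l\ge1$, choose $R$ with $\psi^R\ge\sup_n\|u_n\|_\infty$ on $B(0,L)$. For large $n$, Lemma
\ref{Ltrunc} gives $u_n\le\sum_i\psi^R(\cdot-y_n^i)$. The restriction of $u_n$ to $B(y_n^1,R)$
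is then itself a solution, and its energy tends to $I^\infty(U^1)\ge m_0$. Since
$|y_n^1|\to\infty$, we can add arbitrarily many such solutions with disjoint supports. This is
the first alternative.
\end{proof}

\section{Solutions with any finite number of bumps}

In this section we prove Theorem \ref{T3}. Near a sum of bumps, we make $I$ convex by
penalizing the amplitude and the position of each bump. We then maximize the minimum value over
these parameters and show that the penalty vanishes. All constants are independent of $k$ and
depend on $K$ only through $A_0$.

\subsection{A convex problem}

\begin{lemma}\label{Lcoer}
There are $R_2\in(0,R^*)$, $\delta_1,M>0$, $c_2\in(0,1)$ and a nonzero radial function
$\chi\in C_0^\infty(B(0,R_2))$, $0\le\chi\le1$, with the following properties. First,
$R^*+R_2\ge D$ and $(q-1)(2w(R_2)+\delta_1)^{q-2}\ge2$. Second, with
$\zeta=\chi w^{q-1}(1,x):\RN\to\R^{N+1}$, every $\phi\in H^1(B(0,R_2))$ satisfies
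\[
\int_{B(0,R_2)}\big(|\nabla\phi|^2+(q-1)(w+\delta_1)^{q-2}\phi^2\big)+M\Big|\int\zeta\phi\Big|^2
\ge(1+c_2)\int_{B(0,R_2)}\phi^2 .
\]
\end{lemma}

\begin{proof}
Write $B^*=B(0,R^*)$ and $\mathcal H=\{\phi\in H^1(B^*):\int_{B^*}w^{q-2}\phi^2<\infty\}$. By
Lemma \ref{Lw}(i), $w^{q-2}\ge c(R^*-|x|)^{-2}$, so $C_0^\infty(B^*)$ is dense in $\mathcal H$.
The first inequality in Lemma \ref{Lmin}(ii) is an equality at $w$. Its second variation at
$w$, together with density, shows that
\[
Q(\phi):=\int_{B^*}\big(|\nabla\phi|^2-\phi^2+(q-1)w^{q-2}\phi^2\big)
+\frac{2-q}b\Big(\int_{B^*}w^{q-1}\phi\Big)^2\ge0\quad\text{on }\mathcal H .
\]

Take $R_2=R^*-1/n$, $\delta_1=c_2=1/n$, $M=n$, and $\chi=\chi_n\to1$ pointwise in $B^*$. The
first property holds for large $n$. Suppose that the second fails for all large $n$, for
functions $\phi_n$ of unit $L^2$ norm, which we extend by zero. The weights $(w+1/n)^{q-2}$ are
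uniformly large near $\partial B^*$, so no $L^2$ mass concentrates there. Hence a subsequence
converges in $L^2(B^*)$, and weakly in $H^1_{loc}(B^*)$, to some $\phi\in\mathcal H$ with
\[
\|\phi\|_2=1,\qquad\int_{B^*}w^{q-1}(1,x)\phi=0,\qquad Q(\phi)\le0 .
\]
Thus $\phi$ minimizes $Q$ and solves the equation in Lemma \ref{Lw}(iii). So
$\phi=\lambda\cdot\nabla w$. But then $0=\int xw^{q-1}\phi=-b\lambda/q$, so $\phi=0$, a
contradiction.
\end{proof}

We choose $\delta\le\min\{\delta_0,\delta_1,w(R_2)/2,\e\}$, then
$\sigma<\min\{R^*-R_2,\frac12,\e\}$, and then $\alpha_0\le\sigma$, each sufficiently small. Let
$\mathcal K_k$ be the closed set of all $\bz=(x_i,t_i)_{i=1}^k\in\R^{(N+1)k}$ such that
\begin{equation}\label{adm}
|x_i-x_j|\ge2R^*-\sigma\quad(i\ne j),\qquad|t_i-1|\le\sigma,\qquad\int(K-1)^+w_{x_i}^2\le\sigma .
\end{equation}
For $\bz\in\mathcal K_k$, put
\[
W=\sum_iw_{x_i},\quad V=(q-1)(W+\delta)^{q-2},\quad\zeta_i=\zeta(\cdot-x_i),\quad
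\ell_i(u)=\int\zeta_iu,\quad\ell_*=\int\zeta w .
\]
The balls $B_i=B(x_i,R_2)$ are disjoint, and $W=w_{x_i}$ on $B_i$. Outside them $W\le2w(R_2)$,
so $V\ge2$ there. Lemma \ref{Lcoer} therefore gives
\[
\mathcal N(\phi):=\int\big(|\nabla\phi|^2+V\phi^2\big)+M\sum_i|\ell_i(\phi)|^2\ge(1+c_2)\|\phi\|_2^2 .
\]
With $4c_3=c_2/(1+c_2)$, it follows that
\begin{equation}\label{coer1}
\mathcal N(\phi)-\|\phi\|_2^2\ge4c_3\mathcal N(\phi),\qquad
\mathcal N(\phi)\ge\tfrac12\|\phi\|_{H^1}^2 .
\end{equation}

By \eqref{adm} and $\alpha_0\le\sigma$, we have $\int|K-1|w_{x_i}^2\le C\sigma$. The
Cauchy--Schwarz inequality gives $\int|K-1|w_{x_i}\le C\sqrt\sigma$. Interpolating with the
$L^p$ bound, we get
\begin{equation}\label{KW}
\|(K-1)W\|_{p_1,loc}\to0\quad\text{uniformly as }\sigma\to0 .
\end{equation}
Now $|K-1|\le c_3V+h$, where
\[
h=\big(|K-1|-c_3(q-1)(2\delta)^{q-2}\big)^++\delta^{-1}|K-1|W .
\]
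The first term is small in $\|\cdot\|_{p_1,loc}$ for small $\delta$, and this fixes $\delta$.
The second is then small for small $\sigma$, by \eqref{KW}. So \eqref{form0} gives
$\int|K-1|\phi^2\le2c_3\mathcal N(\phi)$, and by \eqref{coer1}
\begin{equation}\label{coer}
\mathcal N(\phi)-\int K\phi^2\ge c_3\|\phi\|_{H^1}^2 .
\end{equation}

Let $g(x,s)$ be odd and continuous in $s$, equal to $s^{q-1}$ for $0\le s\le W(x)+\delta$, and
affine with slope $V(x)$ for larger $s$. Let $G(x,s)=\int_0^sg(x,s')\,ds'$. Then
$\partial_sg\ge V$ and $G\ge|s|^q/q$. Define, for $u\in X$,
\[
P_{\bz}(u)=\frac M2\sum_i|\ell_i(u)-t_i\ell_*|^2,\qquad
J_{\bz}(u)=\frac12\int\big(|\nabla u|^2-Ku^2\big)+\int G(x,u)+P_{\bz}(u).
\]
Note that $J_{\bz}(u)=I(u)+P_{\bz}(u)$ whenever $|u|\le W+\delta$. By \eqref{coer}, the
functional $J_{\bz}-\frac{c_3}2\|\cdot\|_{H^1}^2$ is convex. Since also $G\ge|s|^q/q$, the
functional $J_{\bz}$ is coercive on $X$. It has a unique critical point $u_{\bz}$, which is its
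minimizer. Put
\[
\mu(\bz)=J_{\bz}(u_{\bz}),\qquad\mu_k=\sup_{\mathcal K_k}\mu,\qquad\mu_0=0 .
\]

\begin{lemma}\label{Lclose}
As $\sigma\to0$, $\|u_{\bz}-W\|_\infty\to0$ uniformly in $k$ and $\bz\in\mathcal K_k$.
\end{lemma}

\begin{proof}
The function $\phi=u_{\bz}-W$ solves
\[
-\Delta\phi-K\phi+g(x,W+\phi)-g(x,W)+M\sum_i\ell_i(\phi)\cdot\zeta_i=f,
\]
where
\[
f=(K-1)W+\Big(\sum_iw_{x_i}^{q-1}-W^{q-1}\Big)+M\sum_i(t_i-1)\ell_*\cdot\zeta_i .
\]
The middle term vanishes except where two bumps overlap, and there both are at most
$w(R^*-\sigma)$. With \eqref{KW}, this shows that $\|f\|_{p_1,loc}\to0$ uniformly.

Fix $y\in\RN$, put $\varrho=\exp(-\epsilon|x-y|)$, and test the equation with $\varrho^2\phi$.
On $B_i$ we have $\varrho=(1+O(\epsilon))\varrho(x_i)$, so
\[
\ell_i(\phi)\cdot\ell_i(\varrho^2\phi)\ge|\ell_i(\varrho\phi)|^2-C\epsilon\|\varrho\phi\|_{L^2(B_i)}^2 .
\]
Using $\partial_sg\ge V$ and \eqref{coer}, we obtain
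\[
(c_3-C\epsilon)\|\varrho\phi\|_{H^1}^2\le\int f\varrho^2\phi
\le C_\epsilon\|f\|_{p_1,loc}\|\varrho\phi\|_{H^1}.
\]
The last step uses the Sobolev inequality on unit cubes and the square summability of $\varrho$
over them. Fixing $\epsilon$ small gives $\|\phi\|_{2,loc}\le C\|f\|_{p_1,loc}$. Since $g$ is
increasing in $s$,
\[
-\Delta\phi^\pm\le|K|\phi^\pm+|f|+C\|\phi\|_{2,loc}
\]
weakly. The lemma now follows from \eqref{sup}.
\end{proof}

Let $D_i(u)$ be the Jacobian matrix of the map $(t_i,x_i)\mapsto\ell_i(u)-t_i\ell_*$. By radial
symmetry, $D_i(W)$ is diagonal, with the nonzero entries $-\int\chi w^q$ and
$\frac1N\int\chi w^{q-1}x\cdot\nabla w$. We now fix $\sigma$ so small that
\[
\|u_{\bz}-W\|_\infty\le\delta/2,\qquad\sigma\|w\|_\infty\le\delta,\qquad w(R^*-\sigma)\le\delta/2,
\]
and all the matrices $D_i(u_{\bz})$ are invertible.

Then $u_{\bz}>0$ on each $B_i$, and $I'(u_{\bz})\phi=0$ for every $\phi\in X$ that vanishes on
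$\bigcup_iB_i$. Taking $\phi=u_{\bz}^-$ and using \eqref{small} shows that $u_{\bz}\ge0$. Taking
$\phi=(u_{\bz}-\psi^R)^+$ with $R$ large and using Lemma \ref{Ltrunc} shows that $u_{\bz}$ has
compact support. In the same way, if $k=1$, $\bz=(y,1)$ and $K<1$ on $B(y,R_1)$, then
$u_{\bz}\le\psi_y$.

\subsection{Maximization over the parameters}

\begin{lemma}\label{Lmu}
\begin{enumerate}
\item If $k=0$, or if $\mu_k$ is attained, then $\mu_{k+1}>\mu_k+m_0$.
\item Let $\bz\in\mathcal K_k$, let $\mathcal I\subset\{1,\dots,k\}$ have one or two elements,
and put $v=\max_{i\in\mathcal I}t_iw_{x_i}$. Then $\mu(\bz)\le\mu_{k-|\mathcal I|}+I(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mu_k=\mu(\bz)$ and $u=u_{\bz}$, with $u=0$ if $k=0$. By (K4$'$), choose $y$ far from
$\supp u$ with $K<1$ on $B(y,R_1)$, and let $v=u_{(y,1)}$. Then $v\le\psi_y$, so $u$ and $v$
have disjoint supports. Hence $u+v$ is the critical point of the functional for the enlarged
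configuration, and $\mu_{k+1}\ge\mu_k+J_{(y,1)}(v)$.

Let $J^\infty$ be $J_{(y,1)}$ with $K$ replaced by $1$. It is convex by \eqref{coer1}, and
$w_y$ is a critical point of it. Therefore
\[
J_{(y,1)}(v)>J^\infty(v)\ge J^\infty(w_y)=m_0 .
\]

(ii) Let $\bz'$ be $\bz$ with the indices in $\mathcal I$ removed, and let $u'=u_{\bz'}$, with
$u'=0$ if no index is left. We have $0\le u'\vee v\le W+\delta$. Moreover, $u'\vee v$ equals
$t_iw_{x_i}$ on $B_i$ for $i\in\mathcal I$, and equals $u'$ on the other balls $B_j$. So
$P_{\bz}(u'\vee v)=P_{\bz'}(u')$, and
\[
\mu(\bz)\le I(u'\vee v)+P_{\bz'}(u')=\mu(\bz')+I(v)-I(u'\wedge v).
\]
On $\{v>0\}$ we have $u'\le w(R^*-\sigma)+\delta/2\le\delta$. Hence $I(u'\wedge v)\ge0$ by
\eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\bz,\bz'\in\mathcal K_k$ be so close that the corresponding sums of bumps differ by at
most $\delta/2$. Then $J_{\bz}(u_{\bz'})=I(u_{\bz'})+P_{\bz}(u_{\bz'})$, and strong convexity
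gives
\begin{equation}\label{env}
\mu(\bz)+\tfrac{c_3}2\|u_{\bz'}-u_{\bz}\|_{H^1}^2\le J_{\bz}(u_{\bz'})
=\mu(\bz')+P_{\bz}(u_{\bz'})-P_{\bz'}(u_{\bz'}).
\end{equation}
The same inequality holds with $\bz$ and $\bz'$ exchanged. The function $P_{\bz}(u)$ is $C^1$
in $\bz$, with derivative continuous in $(\bz,u)$ and bounded for uniformly bounded $u$. Hence
$\mu$ and $\bz\mapsto u_{\bz}\in H^1$ are continuous.

Suppose that one of the inequalities \eqref{adm} is an equality at $\bz$. Let $\mathcal I$
consist of the one or two indices involved, and let $v$ be as in Lemma \ref{Lmu}(ii). We have
\[
I(v)\le I^\infty(v)+C\alpha_0-\tfrac12\int(K-1)^+v^2 .
\]
By Lemma \ref{Lup},
\[
I(v)\le|\mathcal I|m_0+C\alpha_0-\min\{\Theta(2R^*-\sigma),\,c_1\sigma^2,\,\sigma/8\}.
\]
We fix $\alpha_0$ so small that the right-hand side is at most $|\mathcal I|m_0$.

We claim that each $\mu_k$ is attained at an interior point of $\mathcal K_k$. Suppose that this
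holds for all smaller indices. By Lemma \ref{Lmu}, $\mu_k$ is finite and
\[
\mu_k>\mu_{k-j}+jm_0,\qquad1\le j\le k .
\]
If $|x_i|\to\infty$ along a sequence in $\mathcal K_k$, then Lemma \ref{Lmu}(ii) and (K3) give
$\limsup\mu\le\mu_{k-1}+m_0<\mu_k$. So maximizing sequences are bounded, and $\mu_k$ is attained
at some $\bz$. If \eqref{adm} contained an equality at $\bz$, we would get
$\mu(\bz)\le\mu_{k-|\mathcal I|}+|\mathcal I|m_0<\mu_k$. This proves the claim.

Let $\bz$ be such a maximum point and $u=u_{\bz}$. By \eqref{env},
$P_{\bz'}(u_{\bz'})\le P_{\bz}(u_{\bz'})$ for all $\bz'$ near $\bz$. Divide by $|\bz'-\bz|$ and
let $\bz'\to\bz$ along an arbitrary direction. This gives $\partial_{\bz}P_{\bz}(u)=0$, that is,
\[
D_i(u)^{T}\big(\ell_i(u)-t_i\ell_*\big)=0,\qquad i=1,\dots,k .
\]
The matrices are invertible, so $\ell_i(u)=t_i\ell_*$ for every $i$. Therefore $I'(u)=0$ and
$I(u)=\mu_k>km_0$. The remaining assertions hold because $\delta,\sigma\le\e$.
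\end{proof}

\end{document}
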